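\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Siegel--Weil formula for automorphic characters]{A Siegel--Weil formula for automorphic characters of orthogonal groups via twisted orbital integrals}
\author{Claude}
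\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a quadratic space of dimension at least $3$ over a number field, and let $\chi$ be a non-trivial automorphic character of $\rO(V)$. Snitz asked for a description of the theta lifts of $\chi$, and gave one for the lift from ternary spaces to $\Mp_2$. We treat every dimension, throughout Weil's range of convergence. We determine the first occurrence of $\chi$. If $\chi$ is attached to a binary norm form, we identify each theta integral at the first occurrence with a theta integral of an explicit second quadratic space. For anisotropic spaces and $n\geq3$, there are no other isomorphisms between first occurrences on $\Mp_{2n}$.

The proof rests on a symplectically invariant distribution on a cone of isotropic frames. It yields a transfer and a fundamental lemma for orbital integrals twisted by the spinor norm.
\end{abstract}
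\maketitle
\tableofcontents

\section{Introduction}
The Siegel--Weil formula expresses the average of a theta series over a genus as an Eisenstein series. To separate the spinor genera inside a genus, one has to weight this average by a character of the orthogonal group.

Let $V$ be a quadratic space of dimension $m$ and Witt index $r$ over a number field $F$. Let $\chi$ be a character of $\rO(V)(\A)$ which is trivial on $\rO(V)(F)$. We study
\begin{equation}\label{eq:I}
I_{V,\chi}(g,\varphi)=\int_{[\rO(V)]}\chi(h)\sum_{x\in V^n}\omega_V(g)\varphi(h^{-1}x)\,dh,\qquad g\in\Mp_{2n}(\A),
\end{equation}
where $[\rO(V)]$ has volume $1$. By \cite[Proposition 8]{We65}, this converges absolutely when
\begin{equation}\label{eq:Weil}
r=0\quad\text{or}\quad m-r>n+1.
\end{equation}
Let $\Theta_n(V,\chi)$ be the space of automorphic forms (\ref{eq:I}).

For $\chi\neq1$, the description of these spaces is posed as an open problem by Snitz \cite[Section 1]{Sn}, in work suggested by Kudla. He proved an identity
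\begin{equation}\label{eq:Snitz}
I_{V,\chi}(g,\varphi)=I_{V',\chi'}(g,\varphi'),
\end{equation}
with $V'$ a line and $\varphi'$ an orbital integral of $\varphi$, in the following case:
\[
\left\{\begin{array}{l}
\textit{(1) $F$ is totally real};\\
\textit{(2) $V$ is anisotropic of dimension $3$};\\
\textit{(3) $n=1$}.
\end{array}\right.
\]
In this paper we find the general form of (\ref{eq:Snitz}) and prove it in every dimension and over every number field.

\subsection{Backgrounds}
The Fourier coefficients of (\ref{eq:I}) are the twisted representation masses studied by Kneser \cite{Kn} and Xu \cite{Xu}. The classical counterpart of Snitz's theorem is due to Schulze-Pillot \cite{SP}. Gan \cite{Gan} proved an analogue for cubic characters.

In higher rank, the closest work is that of Erez \cite{Er1,Er2}. In \cite{Er2} he asks when the lifts of two non-trivial characters can be isomorphic. He gives necessary local conditions and, under a further global condition, constructs an isomorphism from a pairing akin to the Rallis inner product formula. Gan and Ichino \cite[Section 9]{GI} use lifts of characters of $\rO(3)$ to construct packets for $\Mp_4$. Li's theorem that distinguished cusp forms are theta series \cite{Li2} is a qualitative relative of our case $r=0$, $n=m-2$. Our result needs no auxiliary condition, names the second space explicitly, and is an identity between individual automorphic forms.

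\subsection{Main results}
We assume here that $m\geq3$.

\subsubsection{\textbf{The complement of a character}}
Let $W$ be an anisotropic plane over $F$. Thus $W=(E,a\mathrm{N}_{E/F})$ for a quadratic field extension $E/F$ and some $a\in F^\times$. Let $\eta$ be the quadratic character of $E/F$. We define the automorphic character $\chi_{V,W}$ by giving the reflection in a vector $u\in V_v$ the value $\eta_v(Q(u)/a)$. We say that such characters are \emph{of norm type}. Every other non-trivial automorphic character equals $\det$ at some place (Lemma \ref{lem:char}).

\begin{definition}\label{def:comp}
The \emph{complement} of $(V,\chi_{V,W})$ is the pair $(V',\chi')$, where $V'$ is the anisotropic kernel of $V\perp W^-$ and $\chi'=\chi_{V',W^-}$. With $m'=\dim V'$, we put
\[
n(\chi)=\begin{cases}\frac{m+m'}{2}-1&\text{if $\chi$ is of norm type};\\ m-r&\text{for every other }\chi\neq1.\end{cases}
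\]
\end{definition}
For $\chi=\chi_{V,W}$ and $n=n(\chi)$, we have
\begin{equation}\label{eq:triple}
\VV:=V\perp V'^-\cong W\perp\HH^n.
\end{equation}
If $W$ were hyperbolic, this would be the relation between complementary spaces in the first term identity of Kudla and Rallis \cite{KR}.

\subsubsection{\textbf{Comparison of local integrals}}
Let $X$ be the variety of linearly independent $n$-tuples which span a totally isotropic subspace of $\VV$. Over a local field $k$, the spinor norm defines a sign function $c$ on $X(k)$. Our main observation is the following.

\begin{theorem}[Theorem \ref{thm:inv}]
Let $\mu$ be the invariant measure on $X(k)$. Then the distribution $c\,\mu$ on $\VV^n$ is fixed by the Weil representation of $\Sp_{2n}(k)$.
\end{theorem}

For $k=\mathbb R$, $n=1$ and $W$ definite, this amounts to the classical fact that the signed measure on the light cone in four dimensions solves the wave equation.

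We order the two spaces so that $m\geq m'$, and regard $c\,\mu$ as a kernel on $V^n\times V'^n$. We say that $\varphi$ and $\varphi'$ \emph{match} if, for all regular $x'\in V'^n$,
\[
\int_{\{x\,:\,(x,x')\in X(k)\}}c(x,x')\varphi(x)\,dx=\int_{\rO(V')}\chi'(h)\varphi'(h^{-1}x')\,dh
\]
(see Definition \ref{def:match}). We prove that matching is preserved by $\Mp_{2n}(k)$ (Proposition \ref{prop:intertwine}), that matching functions exist in both directions (Proposition \ref{prop:transfer}), and that the unramified functions match (Proposition \ref{prop:FL}).

\subsubsection{\textbf{Conclusion}}
\begin{theorem}[Theorem \ref{thm:main}]
Let $m\geq3$, $n\geq 1$ and $\chi\neq1$, and assume (\ref{eq:Weil}).
\begin{enumerate}
\item $\Theta_n(V,\chi)\neq0$ if and only if $n\geq n(\chi)$.
\item If $\chi$ is of norm type and $n=n(\chi)$, then (\ref{eq:Snitz}) holds for the complement $(V',\chi')$ and all matching $\varphi,\varphi'$. Moreover, $\Theta_n(V,\chi)=\Theta_n(V',\chi')$, and this representation is irreducible.
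\item For $n\geq3$, two anisotropic pairs with first occurrence $n$ have isomorphic lifts to $\Mp_{2n}$ if and only if they are isomorphic or complementary.
\end{enumerate}
\end{theorem}

For anisotropic $V$, part (2) gives two families of identities, with $\{m,m'\}=\{n+2,n\}$ and with $m=m'=n+1$. Snitz's theorem is the first member of the first family. For isotropic $V$ it gives a third family, with $m'<n$.

\begin{remark}
Under (\ref{eq:Weil}), the case $n>n(\chi)$ arises only for anisotropic $V$. The lift is then not cuspidal, and its constant terms are given by the lower lifts through the tower property of Rallis \cite{Ra}. We do not consider regularized integrals outside the range (\ref{eq:Weil}).
\end{remark}

\textbf{Organizations.}
Section \ref{sec:X} describes $X$, its sign function and its measures. Section \ref{sec:inv} proves the invariance of $c\,\mu$, and Section \ref{sec:local} deduces the local comparison. We unfold the theta integrals in Section \ref{sec:global} and prove the main theorem in Section \ref{sec:main}. Appendix \ref{app} evaluates the unramified twisted orbital integrals in closed form.

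\subsection{Notations}
\begin{itemize}
\item $F$ is a number field with adele ring $\A$, and $[H]=H(F)\backslash H(\A)$. The letter $k$ denotes a local field of characteristic $0$ with its normalized absolute value. We fix a non-trivial character $\psi$ of $F\backslash\A$ or of $k$.
\item Quadratic spaces $(V,Q)$ are non-degenerate, and $(u,v)=Q(u+v)-Q(u)-Q(v)$. We write $V^-$ for $(V,-Q)$, $\HH$ for the hyperbolic plane, and $\tau_u$ for the reflection in $u$.
\item For $x\in V^n$, we put $Q(x)=\frac12((x_i,x_j))$. The group $\GL_n$ acts on $V^n$ on the right. The quadratic space with matrix $T$ is $\langle T\rangle$.
\item $\omega_V$ is the Weil representation of the metaplectic cover $\Mp_{2n}$ on the Schwartz space $\cS(V^n)$. Up to scalars, the Siegel parabolic subgroup acts by $\varphi(x)\mapsto\psi(\tr bQ(x))\varphi(xa)$, and the Weyl element of the last $\mathrm{SL}_2$ acts by the Fourier transform in $x_n$. Fourier transforms use $\psi((u,v))$ and self-dual measures. We have $\omega_V\otimes\overline{\omega}_{V'}=\omega_{V\perp V'^-}$.
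\item $K$ is a standard maximal compact subgroup of $\Mp_{2n}$, and $\cS_K$ is the space of $K$-finite Schwartz functions. We use these functions to define $\Theta_n(V,\chi)$.
\end{itemize}

\section{The homogeneous space \texorpdfstring{$X$}{X}}\label{sec:X}

\subsection{The sign function}
Let $W$ be a plane over $k$, possibly hyperbolic, and put $\eta(t)=(t,-\det W)_k$. The non-zero values of $W$ form one coset $a\ker\eta$. For a quadratic space $V$ with spinor norm $\mathrm{sn}$, we define
\[
\chi_{V,W}(h)=\eta(\mathrm{sn}(h))\,\eta(a)^{(1-\det h)/2},\qquad\text{so that}\qquad\chi_{V,W}(\tau_u)=\eta(Q(u)/a).
\]
This character of $\rO(V)$ is trivial on $\tau_u$ exactly when $W$ represents $Q(u)$.

In Sections \ref{sec:X}--\ref{sec:local}, we fix $V,V',W$ over $k$ satisfying (\ref{eq:triple}), with $n\geq1$ and $m\geq m'$. Thus $m'\leq n+1$. The character $\chi_{\VV,W}$ restricts to $\chi:=\chi_{V,W}$ on $\rO(V)$ and to $\chi':=\chi_{V',W^-}$ on $\rO(V')$. Put
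\[
X=\{z\in\VV^n\mid Q(z)=0\text{ and }z_1,\dots,z_n\text{ are linearly independent}\},
\]
and fix $z_0\in X(k)$.

\begin{proposition}\label{prop:c}
The rule $c(hz_0)=\chi_{\VV,W}(h)$ for $h\in\rO(\VV)$ defines a locally constant function on $X(k)$. For $(h,h',a)\in\rO(V)\times\rO(V')\times\GL_n(k)$, we have
\begin{equation}\label{eq:c}
c(hxa,h'x'a)=\chi(h)\chi'(h')\eta(\det a)\,c(x,x').
\end{equation}
If $f\in X(k)$ is dual to $z_0$, then $c(z)=\eta(\det((z_i,f_j)))$ whenever this determinant is non-zero.
\end{proposition}
\begin{proof}
By Witt's theorem, $\rO(\VV)$ is transitive on $X(k)$. Each stabilizer is a semidirect product of $\rO(W)$ and a unipotent group, so $\chi_{\VV,W}$ is trivial on it. Hence $c$ is well defined and locally constant.

The isometry which sends $(z_0,f)$ to $(z_0a,f\,{}^ta^{-1})$ and fixes their orthogonal complement has determinant $1$ and spinor norm $\det a$. This gives $c(za)=\eta(\det a)c(z)$, and (\ref{eq:c}) follows.

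For the last claim, we may therefore assume that $(z_i,f_j)=\delta_{ij}$. Witt's theorem then gives $z=hz_0$ with $h$ in the stabilizer of $f$. Thus $c(z)=1$.
\end{proof}

\begin{remark}
The last formula exhibits $c$ as the evaluation of the quaternion algebra $(-\det W,\det((z_i,f_j)))$. The relation between spinor norms and Brauer evaluations is due to Colliot-Th\'el\`ene and Xu \cite{CTX}.
\end{remark}

\subsection{Regular fibres}
We call $x'\in V'^n$ \emph{regular} if $Q(x')$ has rank $\min(n,m')$. Let $X^\circ$ be the set of $(x,x')\in X$ with $x'$ regular, and put $X_{x'}=\{x\mid(x,x')\in X\}$. There are two cases:
\[
\left\{\begin{array}{l}
\textit{Case I: $m'\leq n$};\\
\textit{Case II: $m=m'=n+1$}.
\end{array}\right.
\]

\begin{lemma}\label{lem:fibre}
Let $x'$ be regular.
\begin{enumerate}
\item $X_{x'}$ consists of the linearly independent $x\in V^n$ with $Q(x)=Q(x')$. The set $X_{x'}(k)$ is empty or one $\rO(V)$-orbit, and $Q(x')$ determines the $\rO(V')$-orbit of $x'$.
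\item In Case I, the regular elements form one $\GL_n(k)$-orbit and $X_{x'}(k)\neq\emptyset$.
\item In Case II, if $X_{x'}(k)=\emptyset$, then $\chi'$ is non-trivial on the stabilizer of $x'$.
\end{enumerate}
Parts (1) and (2) also hold over $F$.
\end{lemma}
\begin{proof}
(1) Let $(x,x')\in X$. In Case II, $Q(x)$ is invertible, so $x$ is independent. In Case I, $x'$ spans $V'$. A relation $xb=0$ gives $Q(x')b=0$, hence $x'b=0$, hence $b=0$. The rest is Witt's theorem.

(2) The regular elements are the surjections $k^n\to V'$. By cancellation, $V\cong V'\perp W\perp\HH^{n-m'}$. A basis of $V'$ followed by an isotropic frame of $\HH^{n-m'}$ gives a point of $X^\circ(k)$.

(3) Write $V'=\langle Q(x')\rangle\perp\langle b\rangle$. If $W\cong\langle-b,b_1\rangle$ for some $b_1$, then $V\cong\langle Q(x')\rangle\perp\langle b_1\rangle$ by cancellation, contrary to the hypothesis. So $W^-$ does not represent $b$, and $\chi'$ is $-1$ on the reflection which fixes $x'$.
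\end{proof}

\subsection{Measures on \texorpdfstring{$X$}{X}}
The map $Q$ is submersive at linearly independent tuples. Dividing Haar measures along $Q$, we obtain measures $\mu$ on $X(k)$ and $\mu_{x'}$ on $X_{x'}(k)$. Since $X$ is homogeneous under $\SO(\VV)$, it is geometrically irreducible, and $X^\circ(k)$ has full measure. Therefore
\begin{equation}\label{eq:disint}
d\mu(x,x')=d\mu_{x'}(x)\,dx'.
\end{equation}
The substitution $x\mapsto xa$ multiplies the Haar measure on $V^n$ by $|\det a|^m$, and that on symmetric matrices by $|\det a|^{n+1}$. Hence
\begin{equation}\label{eq:scale}
\int\varphi\,d\mu_{x'a}=|\det a|^{m-n-1}\int\varphi(xa)\,d\mu_{x'}(x).
\end{equation}

\begin{lemma}\label{lem:meas}
\begin{enumerate}
\item The measure $\mu$ is tempered on $\VV^n$.
\item In Case II, there is one Haar measure on $\rO(V)$ whose image under $h\mapsto hx$ is $\mu_{x'}$ for every $(x,x')\in X^\circ(k)$.
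\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Iwasawa decomposition, some compact subgroup $C$ of $\rO(\VV)$ is transitive on totally isotropic $n$-dimensional subspaces. Then $C\times\GL_n(k)$ is transitive on $X(k)$. As in (\ref{eq:scale}), $\mu$ is homogeneous with factor $|\det a|^{n+1}$. So $\int\Phi\,d\mu$ is a constant multiple of
\[
\int_C\int_{\mathrm M_n(k)}\Phi(hz_0a)\,|\det a|\,da\,dh,
\]
where $da$ is the additive measure. This is tempered.

(2) The orbit map $\SO(V)\to X_{x'}$ is an isomorphism. It pulls the algebraic volume form defining $\mu_{x'}$ back to $\rho(x)$ times a fixed invariant form. The function $\rho$ on $\{x\mid\det Q(x)\neq0\}$ is invariant under $\SO(V)$. It is also invariant under $\GL_n$, because $m-n-1=0$. Since $\SO(V)\times\GL_n$ is transitive on this set over $\bar k$, the function $\rho$ is constant.
\end{proof}

\section{An invariant distribution on \texorpdfstring{$X$}{X}}\label{sec:inv}

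\begin{theorem}\label{thm:inv}
The tempered distribution $D(\Phi)=\int_{X(k)}c\,\Phi\,d\mu$ satisfies $D(\omega_\VV(g)\Phi)=D(\Phi)$ for all $g\in\Sp_{2n}(k)$.
\end{theorem}

The group $\Sp_{2n}(k)$ is perfect, so it suffices to show that $D$ is an eigenvector for a set of generators. For the Siegel parabolic subgroup, this follows from $Q|_X=0$ and the homogeneity of $c$ and $\mu$. It remains to treat the Fourier transform in $z_n$.

\subsection{The case that \texorpdfstring{$n=1$}{n=1}}
We use Weil's formula \cite[Chapters I and II]{We64}. There is a constant $\gamma$ of modulus $1$ such that, for $\phi\in\cS(W)$ and $y\in k^\times$,
\begin{equation}\label{eq:gauss}
\int_W\phi(w)\psi(yQ(w))\,dw=\gamma\,\eta(y)|y|^{-1}\int_W\widehat\phi(w)\psi(-Q(w)/y)\,dw.
\end{equation}

\begin{proposition}\label{prop:rankone}
If $n=1$, then $D(\widehat\Phi)=\gamma^{-1}D(\Phi)$.
\end{proposition}
\begin{proof}
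Write $z=sz_0+w+tf$, so that $Q(z)=st+Q(w)$. Proposition \ref{prop:c} gives $c(z)=\eta(s)$ for $s\neq0$. Up to a constant,
\[
D(\Phi)=\int_k\frac{\eta(s)}{|s|}\int_W\Phi\bigl(s,w,-Q(w)/s\bigr)\,dw\,ds.
\]
Put $\Phi_1(s,w,u)=\int_k\Phi(s,w,t)\psi(tu)\,dt$, and let $\Phi_2$ be the Fourier transform of $\Phi_1$ in $w$. Fourier inversion gives $D(\Phi)=\int_k\int_kR_\Phi(s,u)\,du\,ds$, where
\begin{equation}\label{eq:R}
\begin{aligned}
R_\Phi(s,u)&=\frac{\eta(s)}{|s|}\int_W\Phi_1(s,w,u)\,\psi\Bigl(\frac usQ(w)\Bigr)dw\\
&=\gamma\,\frac{\eta(u)}{|u|}\int_W\Phi_2(s,w,u)\,\psi\Bigl(-\frac suQ(w)\Bigr)dw.
\end{aligned}
\end{equation}
The second equality is (\ref{eq:gauss}). Taking the geometric mean of the two resulting bounds, we see that $|R_\Phi|$ is at most $|su|^{-1/2}$ times a rapidly decreasing function. Thus $R_\Phi$ is integrable on $k^2$.

The Fourier transform on $\VV$ has kernel $\psi(st'+ts'+(w,w'))$, so $(\widehat\Phi)_1(s,w,u)=\Phi_2(-u,w,s)$. We use the first line of (\ref{eq:R}) for $\widehat\Phi$ and the second line for $\Phi$, and obtain
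\[
R_{\widehat\Phi}(s,u)=\gamma^{-1}R_\Phi(-u,s).
\]
Integration over $k^2$ proves the claim.
\end{proof}

\subsection{The case that \texorpdfstring{$n>1$}{n>1}}
\begin{proof}[Proof of Theorem \ref{thm:inv}]
Fix an isotropic frame $z^-=(z_1,\dots,z_{n-1})$ with span $Z$. Write $\VV=Z\oplus\VV_1\oplus Z^*$, where $Z^*$ is totally isotropic and dual to $Z$, and $\VV_1=(Z\oplus Z^*)^\perp\cong W\perp\HH$.

The fibre of $X(k)$ over $z^-$ consists of the vectors $z_n=y+v$ with $y\in Z$ and $v\in\VV_1$ non-zero and isotropic. The measure on the fibre is proportional to the product of $dy$ and the cone measure on $\VV_1$. By Proposition \ref{prop:c}, the sign $c(z^-,y+v)$ does not depend on $y$, and it transforms by $\chi_{\VV_1,W}$ in $v$. So the integral of $c\,\Phi$ over the fibre is a multiple, depending only on $z^-$, of
\[
D_1(\Phi_{z^-}),\qquad\Phi_{z^-}(v)=\int_Z\Phi(z^-,y+v)\,dy.
\]
Here $D_1$ is the distribution of Proposition \ref{prop:rankone} for $\VV_1$.

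Let $\mathcal F$ be the Fourier transform in $z_n$. It exchanges integration over $Z$ with restriction to $Z^\perp$. Hence $(\mathcal F\Phi)_{z^-}$ is the Fourier transform of $\Phi_{z^-}$ on $\VV_1$. By Lemma \ref{lem:meas}(1) we may integrate over $z^-$, and we obtain $D(\mathcal F\Phi)=\gamma^{-1}D(\Phi)$.
\end{proof}

\section{Comparison of local integrals}\label{sec:local}

\subsection{Two intertwining operators}
Fix a constant $\lambda>0$ and a Haar measure $dh'$ on $\rO(V')$.

\begin{definition}\label{def:match}
For $\varphi\in\cS(V^n)$, $\varphi'\in\cS(V'^n)$ and regular $x'$, we put
\[
A\varphi(x')=\lambda\int_{X_{x'}(k)}c(x,x')\varphi(x)\,d\mu_{x'}(x),\qquad
B\varphi'(x')=\int_{\rO(V')}\chi'(h')\varphi'(h'^{-1}x')\,dh'.
\]
We say that $\varphi$ and $\varphi'$ \emph{match} if $A\varphi=B\varphi'$.
\end{definition}

We regard functions as distributions through $\langle f,\phi\rangle=\int_{V'^n}f\,\overline\phi$. The form $\langle B\varphi',\phi\rangle$ is the one used by Li \cite{Li1} to construct unitary theta lifts.

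\begin{proposition}\label{prop:intertwine}
The integrals $A\varphi$ and $B\varphi'$ converge absolutely, are continuous on the regular set, and define tempered distributions. The operators $A$ and $B$ commute with $\Mp_{2n}(k)$. In particular, if $\varphi$ and $\varphi'$ match, then so do $\omega_V(g)\varphi$ and $\omega_{V'}(g)\varphi'$.
\end{proposition}
\begin{proof}
By (\ref{eq:disint}) and Lemma \ref{lem:meas}(1),
\begin{equation}\label{eq:AD}
\langle A\varphi,\phi\rangle=\lambda D(\varphi\otimes\overline\phi),
\end{equation}
where the double integral converges absolutely and is continuous in $\phi$. The same holds for
\begin{equation}\label{eq:BD}
\langle B\varphi',\phi\rangle=\int_{\rO(V')}\chi'(h')\int_{V'^n}\varphi'(h'^{-1}x')\overline{\phi(x')}\,dx'\,dh'.
\end{equation}
Indeed, in Cartan coordinates $|t_1|\geq|t_2|\geq\dots\geq1$, the inner integral of the absolute value is $O(\prod|t_i|^{-n})$. The Haar density is $O(\prod|t_i|^{m'-2i})$, and $m'-2<n$.

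Next fix a regular $x'$ and a compact neighbourhood $C$ of $1$ in $\GL_n(k)$. Choose a Schwartz function $\varphi_1$ with $|\varphi(xa)|\leq\varphi_1(xb)$ for all $a,b\in C$. The set $\rO(V')x'C$ is a neighbourhood of $x'$. By Fubini's theorem, $\varphi_1$ is therefore integrable for $\mu_{x'b}$ for some $b\in C$. Now (\ref{eq:c}), (\ref{eq:scale}) and dominated convergence show that $A\varphi$ converges and is continuous near $x'$. The same argument applies to $B\varphi'$.

Finally, (\ref{eq:AD}) is invariant under $\Mp_{2n}(k)$ by Theorem \ref{thm:inv}. The pairing (\ref{eq:BD}) is invariant because $\omega_{V'}$ is unitary and commutes with $\rO(V')$.
\end{proof}

\subsection{Existence of matching functions}
We use two facts about the maximal quotient of $\cS(V'^n)$ on which $\rO(V')$ acts by $\chi'$. For Archimedean $k$, they refer to the dense Harish-Chandra module of polynomials times a Gaussian.
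\begin{itemize}
\item[(H1)] This quotient is admissible (\cite{Ku}, \cite[Chapter 3]{MVW}, \cite{Ho89}).
\item[(H2)] If it is non-zero, it has a unique irreducible quotient (\cite{Ho89}, \cite{Wa}, \cite{GT}).
\end{itemize}

\begin{proposition}\label{prop:transfer}
We have $A\,\cS_K(V^n)=B\,\cS_K(V'^n)$, and this representation is irreducible.
\end{proposition}
\begin{proof}
We first show that the images of $A$ and $B$ both have annihilator $\ker B$ in $\cS(V'^n)$. A function $f$ in either image transforms by $\chi'$ under $\rO(V')$. This group acts properly on the regular set $V'^n_{\mathrm{reg}}$, so
\begin{equation}\label{eq:quot}
\langle f,\phi\rangle=\int_{\rO(V')\backslash V'^n_{\mathrm{reg}}}f\cdot\overline{B\phi}.
\end{equation}
Thus $\ker B$ annihilates both images.

Conversely, suppose that $B\phi(x')\neq0$. Then $\langle B\phi,\phi\rangle>0$. By Lemma \ref{lem:fibre}(2) and (3), there is a point $x\in X_{x'}(k)$. Take $\varphi\geq0$ supported close to $x$, with $\varphi(x)>0$. Modulo $\rO(V')$, the function $A\varphi$ is supported close to $x'$. There it has the constant sign $c(x,x')$, and $A\varphi(x')\neq0$. By (\ref{eq:quot}) and the continuity of $B\phi$, we get $\langle A\varphi,\phi\rangle\neq0$. This proves the claim.

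Let $e$ be the projector to a $K$-type. By (H1), the $\chi'$-equivariant tempered distributions of this type form a finite-dimensional space. By Proposition \ref{prop:intertwine}, it contains $A(e\cS(V^n))$ and $B(e\cS(V'^n))$. These two subspaces have the same annihilator $\{\phi\mid e\phi\in\ker B\}$, so they are equal.

By (\ref{eq:quot}), the common image has an invariant positive definite inner product. It is admissible, hence semisimple, and so it is irreducible by (H2).
\end{proof}

\subsection{The fundamental lemma}\label{sec:FL}
Let $k$ be non-Archimedean of odd residue characteristic, with ring of integers $\cO$ and uniformizer $\varpi$. Suppose that $V,V',W$ contain self-dual lattices $L,L',L_W$, and that $z_0$ is a basis of a direct summand of $\mathbb L=L\perp L'^-$. The group $\rO(\mathbb L)$ is generated by reflections in vectors of unit norm, so $\chi_{\VV,W}$ is trivial on it. By Witt's theorem over $\cO$, we have $c(z)=1$ whenever $z\in X(k)$ is a basis of a direct summand of $\mathbb L$.

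Call $(x,x')\in X^\circ(k)$ \emph{primitive} if $x$ is a basis of a direct summand of $L$, $x'\in L'^n$, and $Q(x')$ has rank $\min(n,m')$ modulo $\varpi$. Put $d=\max(n-m',0)$.
\begin{itemize}
\item In Case I, we have $L\cong L'\perp L_W\perp\HH_\cO^d$. Up to $\rO(L)\times\GL_n(\cO)$, the only primitive point is $x=(u,e)$, $x'=(u,0)$. Here $u$ is a basis of $L'$ and $e$ is the standard isotropic frame of $\HH_\cO^d$.
\item In Case II, the primitive points are the integral points with $Q(x')\in\GL_n(\cO)$. They exist, since $L$ and $L'$ both represent the identity matrix of size $n$.
\end{itemize}
By (\ref{eq:scale}) and Lemma \ref{lem:meas}(2), the volume $\mu_{x'}(\rO(L)x)$ is the same at all primitive points. We call $(\lambda,dh')$ \emph{standard} if $\rO(L')$ has volume $1$ and
\[
\lambda\,\mu_{x'}(\rO(L)x)=\Lambda^{-1},\qquad\Lambda=\prod_{j=2}^{d+1}L(j,\eta).
\]
Note that $\Lambda=1$ if $m'\geq n$.

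\begin{proposition}\label{prop:FL}
For the standard normalization, $\mathbf 1_{L^n}$ and $\mathbf 1_{L'^n}$ match.
\end{proposition}
\begin{proof}
The assertion does not involve $\psi$, so we take $\psi$ unramified. Both functions are then fixed by the lift of $\Sp_{2n}(\cO)$. By Proposition \ref{prop:transfer}, $\mathbf 1_{L^n}$ matches some $\varphi'$. After averaging, $\varphi'$ is fixed by $\Sp_{2n}(\cO)$.

By a theorem of Howe (\cite[Theorem 10.2]{Ho79}, \cite[Chapter 5]{MVW}), the $\Sp_{2n}(\cO)$-fixed vectors in $\cS(V'^n)$ are spanned by the $\rO(V')$-translates of $\mathbf 1_{L'^n}$. Hence $A\mathbf 1_{L^n}$ is a scalar multiple of $B\mathbf 1_{L'^n}$. We find the scalar at a primitive point $(x,x')$.

The only self-dual lattice containing $x'$ is $L'$, so $B\mathbf 1_{L'^n}(x')=1$. If $d=0$, then $X_{x'}(k)\cap L^n=\rO(L)x$, and so $A\mathbf 1_{L^n}(x')=1$.

If $d>0$, then $X_{x'}(k)\cap L^n$ is the disjoint union of the sets $\rO(L)(u,ea)$, where $a$ runs over $\GL_d(\cO)\backslash(\mathrm M_d(\cO)\cap\GL_d(k))$. Since $m-n-1=d+1$, formulas (\ref{eq:c}) and (\ref{eq:scale}) give
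\[
A\mathbf 1_{L^n}(x')=\Lambda^{-1}\sum_a\eta(\det a)|\det a|^{d+1}=1.
\]
The last step is the usual formula for the zeta function of the sublattices of $\cO^d$.
\end{proof}

\section{Unfolding of theta integrals}\label{sec:global}
From now on, all spaces are defined over $F$.

\subsection{Automorphic characters}
\begin{lemma}\label{lem:char}
Let $m\geq3$, and let $\chi\neq1$ be an automorphic character of $\rO(V)$. If $\chi$ is not of norm type, then $\chi_v=\det$ for some $v$. If $\chi=\chi_{V,W}$, then $\chi$ determines $W$ up to isometry.
\end{lemma}
\begin{proof}
At almost all places $V_v$ is isotropic. There the spinor kernel in $\SO(V_v)$ is the commutator subgroup of $\rO(V_v)$ \cite[\S55]{OM}. So the pullback of $\chi$ to $\mathrm{Spin}(V)(\A)$ factors through finitely many places. It is trivial by weak approximation \cite[Theorem 7.8]{PR}.

Let the subscript $+$ denote positivity at the real places where $V$ is definite. Modulo squares, the spinor norm maps $\SO(V)(\A)$ onto $\A_+^\times$ and $\SO(V)(F)$ onto $F^\times_+$ \cite[91:6 and 101:8]{OM}. Since $\A^\times_+/F^\times_+=\A^\times/F^\times$, there is a unique Hecke character $\eta$ with $\eta^2=1$ and $\chi=\eta\circ\mathrm{sn}$ on $\SO(V)(\A)$. Therefore
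\[
\chi_v(\tau_u)=\epsilon_v\,\eta_v(Q(u)),
\]
where the signs $\epsilon_v$ are almost all $1$ and have product $1$.

If $\eta_v=1$ and $\epsilon_v=-1$ for some $v$, then $\chi_v=\det$. Otherwise $\eta\neq1$, and there is $a\in F^\times$ with $\eta_v(a)=\epsilon_v$ for all $v$ \cite[71:19]{OM}. It is unique modulo norms from the field $E$ of $\eta$. Thus $\chi=\chi_{V,W}$ exactly for $W\cong(E,a\mathrm N_{E/F})$.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $W$ be an anisotropic plane, let $V$ have any dimension, and let $Y\subset V$ be non-degenerate. Then $\chi_{V,W}$ is trivial on $\rO(Y)(\A)$ if and only if $Y$ embeds in $W$.
\end{lemma}
\begin{proof}
Triviality means that, for all $v$, every non-zero value of $Y_v$ is a value of $W_v$. This holds if $Y$ embeds in $W$.

Conversely, assume that it holds and that $Y\neq0$. An isotropic space represents everything, so $Y_v$ is anisotropic whenever $W_v$ is. This happens at infinitely many places, so $\dim Y\leq2$. If $\dim Y=2$, the Chebotarev theorem shows that $Y$ and $W$ have the same discriminant. By the Hasse--Minkowski theorem, a non-zero value of $Y$ is a value of $W$. Hence $Y$ embeds in $W$.
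\end{proof}

\subsection{Relevant orbits}
Put $H=\rO(V)$, and let $H_x$ be the stabilizer of $x\in V^n$. We call $x$ \emph{relevant} if $\chi$ is trivial on $H_x(\A)$. Under (\ref{eq:Weil}), unfolding gives
\begin{equation}\label{eq:unfold}
I_{V,\chi}(g,\varphi)=\sum_{\substack{x\in H(F)\backslash V^n\\ \text{relevant}}}\ \int_{H_x(\A)\backslash H(\A)}\chi(h)\,\omega_V(g)\varphi(h^{-1}x)\,d\nu_x(h).
\end{equation}
Here $\nu_x$ is the quotient of the measures which give volume $1$ to $[H]$ and $[H_x]$.

Write the span of $x$ as $U\perp R$, where $R$ is its radical and $s=\dim R\leq r$. Then
\begin{equation}\label{eq:UY}
V\cong U\perp Y\perp\HH^s,\qquad\dim(U\perp R)=m-s-\dim Y,
\end{equation}
and $H_x$ is a semidirect product of $\rO(Y)$ and a unipotent group.

\begin{proposition}\label{prop:relevant}
Let $m\geq3$ and $\chi\neq1$, or let $\chi=\chi_{V,W}$ with $V$ of any dimension. Assume (\ref{eq:Weil}).
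\begin{enumerate}
\item A relevant $x$ spans a space of dimension at least $n(\chi)$.
\item If $\chi=\chi_{V,W}$ and $n=n(\chi)$, then a relevant $x$ is linearly independent, and $Q(x)=Q(x')$ for some $x'\in V'^n$ with $Q(x')$ of rank $\min(n,m')$.
\item If $r=0$ and $n\geq n(\chi)$, then relevant elements exist. The $T$-th Fourier coefficient is non-zero on $\Theta_n(V,\chi)$ exactly when $T=Q(x)$ for a relevant $x$. If $n=n(\chi)$, then $\Theta_n(V,\chi)$ is cuspidal.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $\chi$ is not of norm type, then $Y=0$ by Lemma \ref{lem:char}, and (\ref{eq:UY}) gives the claim. If $\chi=\chi_{V,W}$, then $W\cong Y\perp Y_1$ by Lemma \ref{lem:Y}. So $V'$ is the anisotropic kernel of $U\perp Y_1^-$, and
\[
m'\leq\dim(U\perp Y_1^-)=m+2-2s-2\dim Y.
\]
By (\ref{eq:UY}), this is the required inequality.

(2) Equality holds above, so $x$ is independent and $V'\cong U\perp Y_1^-$. Let $x'$ be the image of $x$ in $U$. If $r=0$, then $\dim U=n$. If $r>0$, then $\dim Y=m-s-n\geq2$ by (\ref{eq:Weil}), so $Y_1=0$ and $\dim U=m'$.

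(3) If $\chi=\chi_{V,W}$, the Witt index of $V\perp W^-$ is $m-n(\chi)$. Since $V$ and $W$ are anisotropic, they have isometric subspaces of this dimension. Let $Y$ be the one in $V$, and put $Y=0$ for the other characters. Any $x$ which spans $Y^\perp$ is relevant.

Since $V$ is anisotropic, $Q(x)$ determines the orbit of $x$. So (\ref{eq:unfold}) is the Fourier expansion. Each term is an Euler product of integrals over closed orbits. It is non-zero if we take the lattice function at almost all places and a bump function at $x$ elsewhere. By density, it is non-zero on $\cS_K$.

If $n=n(\chi)$, then all diagonal entries of $Q(x)$ are non-zero for relevant $x$, by (1). So the constant terms along the standard maximal parabolic subgroups vanish.
\end{proof}

\subsection{Normalization of measures}\label{sec:norm}
Let $V,V',W$ satisfy (\ref{eq:triple}) over $F$, with $m\geq m'$ and with $V'$ and $W$ anisotropic. We define all the functions $c_v$ by one base point $z_0\in X(F)$. Since $\rO(\VV)(F)$ is transitive on $X(F)$, we have
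\begin{equation}\label{eq:product}
\prod_vc_v(z)=1\qquad\text{for }z\in X(F).
\end{equation}

\begin{lemma}\label{lem:norm}
There are normalizations $(\lambda_v,dh'_v)$, standard at almost all places, with the following property. For every $(x,x')\in X^\circ(F)$, the measure $\nu_x$ equals $\prod_v\lambda_v\mu_{x',v}$, and $\nu_{x'}$ is the image of $\prod_vdh'_v$.
\end{lemma}
\begin{proof}
A point of $X^\circ(F)$ is primitive at almost all places, and $\prod_v\Lambda_v$ converges absolutely. So the product measures are defined. By rescaling at one place, we obtain both equalities at one point.

In Case I, $X^\circ(F)$ is a single orbit under $\rO(V)(F)\times\GL_n(F)$, and the stabilizer of $x'$ in $\rO(V')$ is trivial. The claim follows from (\ref{eq:scale}) and the product formula.

In Case II, all stabilizers are $\rO(1)$. So $\nu_x$ and $\nu_{x'}$ are images of Haar measures which do not depend on the point. The claim follows from Lemma \ref{lem:meas}(2).
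\end{proof}

We fix such normalizations. Two factorizable functions \emph{match} if they match at every place. If $m<m'$, we apply these definitions to $(V',V,W^-)$.

\section{Main Result}\label{sec:main}
We call two cuspidal lifts isomorphic if their closures in $L^2$ are isomorphic unitary representations.

\begin{theorem}\label{thm:main}
Let $V$ be a quadratic space of dimension $m\geq3$ and Witt index $r$ over a number field $F$. Let $\chi\neq1$ be an automorphic character of $\rO(V)$. Let $n\geq1$, and suppose that $r=0$ or $m-r>n+1$.
\begin{enumerate}
\item $\Theta_n(V,\chi)\neq0$ if and only if $n\geq n(\chi)$.
\item Suppose that $\chi$ is of norm type, with complement $(V',\chi')$, and that $n=n(\chi)$. Then every factorizable $\varphi\in\cS_K(V(\A)^n)$ matches some $\varphi'\in\cS_K(V'(\A)^n)$, and conversely. For matching functions,
\[
I_{V,\chi}(g,\varphi)=I_{V',\chi'}(g,\varphi')\qquad\text{for all }g\in\Mp_{2n}(\A).
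\]
The representation $\Theta_n(V,\chi)=\Theta_n(V',\chi')$ is irreducible.
\item Suppose that $r=0$ and $n=n(\chi)\geq3$. Let $(V_1,\chi_1)$ be a second pair with these properties, for the same $n$. Then $\Theta_n(V_1,\chi_1)\cong\Theta_n(V,\chi)$ if and only if $(V_1,\chi_1)\cong(V,\chi)$, or $\chi$ is of norm type and $(V_1,\chi_1)\cong(V',\chi')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $r>0$ and $n\geq n(\chi)$. Since $m'\geq m-2r-2$, we have $n(\chi)\geq m-r-2\geq n$. This forces
\begin{equation}\label{eq:iso}
\chi\text{ of norm type},\qquad n=n(\chi),\qquad m'=m-2r-2<n.
\end{equation}
In that case $V'\perp W$ is the anisotropic kernel of $V$.

\medskip\noindent\emph{Proof of (2).}
The existence of matching functions follows from Propositions \ref{prop:transfer} and \ref{prop:FL}. If $m<m'$, then $r=0$ and the two pairs are complements of each other. So we may assume that $m\geq m'$.

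We claim that the relevant elements of $V^n$ and of $V'^n$ are exactly the components of the points of $X^\circ(F)$. These components are relevant by (\ref{eq:c}). The converse for $V$ is Proposition \ref{prop:relevant}(2). If $r=0$, the same proposition gives the converse for $V'$. If $r>0$, then $V'\perp W$ is anisotropic, so no non-zero subspace of $V'$ embeds in $W^-$. By Lemma \ref{lem:Y}, a relevant $x'$ spans $V'$, and Lemma \ref{lem:fibre}(2) applies. This proves the claim.

By Lemma \ref{lem:fibre}(1), the expansions (\ref{eq:unfold}) for $V$ and $V'$ are therefore both indexed by the orbits of $\rO(V)(F)\times\rO(V')(F)$ on $X^\circ(F)$. For a point $(x,x')$ of this set and $h\in\rO(V)(\A)$, formulas (\ref{eq:c}) and (\ref{eq:product}) give $\chi(h)=\prod_vc_v(h_v^{-1}x,x')$. Lemma \ref{lem:norm} now yields
\begin{align*}
I_{V,\chi}(g,\varphi)&=\sum_{(x,x')}\prod_vA_v\bigl(\omega_V(g_v)\varphi_v\bigr)(x'),\\
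I_{V',\chi'}(g,\varphi')&=\sum_{(x,x')}\prod_vB_v\bigl(\omega_{V'}(g_v)\varphi'_v\bigr)(x').
\end{align*}
By Proposition \ref{prop:intertwine}, the two sums agree term by term.

The common lift is non-zero by Proposition \ref{prop:relevant}(3) for $V'$; if $V'=0$, it consists of the constants. It is a quotient of the restricted tensor product of the irreducible representations of Proposition \ref{prop:transfer}. Hence it is irreducible.

\medskip\noindent\emph{Proof of (1).}
The lift vanishes for $n<n(\chi)$ by Proposition \ref{prop:relevant}(1). For $n\geq n(\chi)$, it is non-zero by Proposition \ref{prop:relevant}(3) if $r=0$, and by (\ref{eq:iso}) and part (2) if $r>0$.

\medskip\noindent\emph{Proof of (3).}
One direction follows from (2). For the other, let $\iota$ be an isomorphism from the closure of $\Theta_n(V_1,\chi_1)$ to that of $\Theta_n(V,\chi)$. Let $\Sigma$ and $\Sigma_1$ be the sets of matrices $Q(x)$ with $x$ relevant for $(V,\chi)$ and $(V_1,\chi_1)$, respectively. These matrices are invertible.

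We first show that $\Sigma=\Sigma_1$. For $T\in\Sigma$, let $\ell(\varphi)$ be the $T$-th Fourier coefficient of $\iota I_{V_1,\chi_1}(\cdot,\varphi)$ at the identity. Then $\ell\neq0$ by Proposition \ref{prop:relevant}(3). A cuspidal theta lift maps Schwartz functions continuously to smooth vectors in $L^2$. So at each place, $\ell$ gives a non-zero tempered distribution on $V_{1,v}^n$. It transforms by $\chi_{1,v}$ under $\rO(V_{1,v})$ and by $\psi(\tr bT)$ under the Siegel unipotent radical.

Since $T$ is a regular value of $Q$, such a distribution lives on $Q^{-1}(T)$ and has no transverse derivatives. This fibre is then non-empty and is a single orbit. Thus $\chi_{1,v}$ is trivial on the stabilizer, and the distribution is a multiple of the twisted orbital integral. By the Hasse--Minkowski theorem, $T\in\Sigma_1$. By symmetry, $\Sigma=\Sigma_1$.

Both $m$ and $m_1=\dim V_1$ lie in $\{n,n+1,n+2\}$. If $m\neq n+1$, then all elements of $\Sigma$ define the same quadratic space, and likewise for $m_1$. We distinguish two cases.

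\begin{itemize}
\item Suppose that neither dimension is $n+1$. By (2), we may replace a pair of dimension $n+2$ by its complement. We then have $V\cong V_1\cong\langle T\rangle$ for $T\in\Sigma$. Consider $\rO(T)(F_v)\subset\GL_n(F_v)$ inside the Siegel Levi subgroup, and remove the scalar occurring in $\omega_V$. Under this group, the $T$-th Fourier coefficient of $\Theta_n(V,\chi)$ transforms by $\chi_v$, by (\ref{eq:unfold}). Hence so does $\ell$. As a twisted orbital integral, $\ell$ also transforms by $\chi_{1,v}$. Therefore $\chi=\chi_1$.

\item Suppose that $m=n+1$, so that $\chi=\chi_{V,W}$. Let $P$ be the set of $b\in F^\times$ with $V\cong\langle T\rangle\perp\langle b\rangle$ for some $T\in\Sigma$. By Lemma \ref{lem:Y}, $P$ is the set of common non-zero values of $V$ and $W$. The cone of $V\perp W^-$ has a non-zero rational point, so it satisfies weak approximation. Hence $P$ meets every square class of $F_v$ whenever $V_v$ and $W_v$ are isotropic. In particular, $\det T$ is not constant modulo squares on $\Sigma$, and so $m_1=n+1$.

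Moreover, $W$ is the only anisotropic plane which represents all of $P$. Indeed, such a plane is isotropic at almost all places where $W$ is. It therefore has the discriminant of $W$, and it shares a value with $W$. The same holds for the plane $W_1$ and the set $P_1$ attached to $(V_1,\chi_1)$.

For each $T\in\Sigma$, the space $V\perp V_1^-$ is Witt equivalent to $\langle b,-b_1\rangle$, with the corresponding $b\in P$ and $b_1\in P_1$. If it is hyperbolic, then $V\cong V_1$ and $P=P_1$, so $W\cong W_1$. Otherwise its anisotropic kernel is a plane which represents all of $P$ and all of $-P_1$. This plane is then isometric to both $W$ and $W_1^-$. Hence $(V_1,\chi_1)\cong(V',\chi')$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
We translate one case into classical terms. Let $F=\mathbb Q$, let $V$ be positive definite, and let $n=m-2=n(\chi)$. Then $V\cong V'\perp W$, $\chi_\infty=1$ and $\chi'_\infty=\det$. By (\ref{eq:c}) and (\ref{eq:scale}), the Gaussian on $V_\infty^n$ matches a multiple of $\det(x')e^{-2\pi\tr Q(x')}$. So the $\chi$-weighted average of the degree $n$ theta series over a genus in $V$ is a multiple of
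\[
\sum_{x'\in V'^n}\varphi'_f(x')\det(x')\,e^{2\pi i\tr(Q(x')Z)},
\]
where $\varphi'_f$ matches the characteristic function of the lattice. For $m=3$, these are the unary theta series of weight $3/2$ which appear in \cite{SP}.
\end{remark}

\appendix
\section{Closed formula for the unramified orbital integrals}\label{app}
Let $k$ be as in Section \ref{sec:FL}, with residue field of order $q$. Let $L\subset V$ be self-dual of rank $m$. Let $N\subset V$ be a non-degenerate integral lattice of rank $n$ with anisotropic orthogonal complement. Put
\[
S(N)=\sum_{\substack{M\supset N\\ M\text{ self-dual in }V}}(-1)^{\operatorname{length}(L/L\cap M)}.
\]
Let $W$ be the norm form of the unramified quadratic extension. By the Cartan decomposition, the sign of $M=hL$ is $\chi_{V,W}(h)$. Thus, for a basis $x$ of $N$,
\[
S(N)=\int_{\rO(V)}\chi_{V,W}(h)\mathbf 1_{L^n}(h^{-1}x)\,dh,\qquad\operatorname{vol}\rO(L)=1.
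\]

If an orthogonal basis of $N$ contains a vector whose norm has odd valuation, then the reflection in that vector shows that $S(N)=0$. Otherwise, after a change of $L$ which affects only the sign of $S(N)$, we may assume that
\[
\left\{\begin{array}{l}
\textit{$L$ has an orthogonal basis $e_1,\dots,e_m$ with $u_i=Q(e_i)\in\cO^\times$};\\
\textit{$N$ has the basis $\varpi^{a_1}e_1,\dots,\varpi^{a_n}e_n$ with $0\leq a_1\leq\dots\leq a_n$}.
\end{array}\right.
\]
In this case $m-n\leq2$. We write $s_j=a_1+\dots+a_j$.

\begin{proposition}
We have $S(N)=\prod_{j=1}^{\min(n,m-1)}\beta_j^{\,s_j}$, where
\[
\beta_j=\begin{cases}
-q&\text{if $m-j$ is even};\\
1&\text{if $m-j$ is odd and $\langle u_j,u_{j+1}\rangle$ is anisotropic};\\
-1&\text{if $m-j$ is odd and $\langle u_j,u_{j+1}\rangle$ is hyperbolic}.
\end{cases}
\]
\end{proposition}
\begin{proof}
We use three relations.

(a) If $n<m$, then $S(N)$ does not change when we adjoin $\varpi^{a}e_{n+1}$ with $a\geq a_n$, where $a_0=0$. Indeed, let $M\supset N$ be self-dual and let $v\in M$. The projection of $v$ to $kN$ lies in the dual lattice of $N$, so its norm lies in $\varpi^{-2a_n}\cO$. The same then holds for the projection to $N^\perp$. As $N^\perp$ is anisotropic, that projection lies in $\varpi^{-a_n}(L\cap N^\perp)$. Hence $\varpi^{a_n}e_{n+1}$ pairs integrally with $M$, and so belongs to $M$.

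(b) If $n=m-1$, then multiplying $u_m$ by a non-square unit $\delta$ multiplies $S(N)$ by $(-1)^{s_n}$. To see this, apply Proposition \ref{prop:FL} with $V'=\langle u_1,\dots,u_n,\delta u_m\rangle$ and $z_0=(e_i,e'_i)_{i\leq n}$, where $e_i'$ is the given basis of $V'$. Evaluate at $z_0\operatorname{diag}(\varpi^{a_i})$, where $c$ takes the value $(-1)^{s_n}$.

(c) If $n=m-2$, then $S(N)$ is $(-q)^{s_n}$ times the same sum formed in $kN$. This is the same argument with $V'=kN$. The factor $q^{s_n}$ comes from (\ref{eq:scale}).

We argue by induction on $m$. The sum is $1$ if $n=0$ or $m=1$. By (a), we may assume that $n=m-1$. By (b), at the cost of the factor $\beta_{m-1}^{\,s_{m-1}}$, we may assume that $\langle u_{m-1},u_m\rangle$ is anisotropic. We then remove the last basis vector of $N$ by (a). Finally, (c) gives the factor $(-q)^{s_{m-2}}$ and reduces us to dimension $m-2$.
\end{proof}

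\end{document}
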